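\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Gbar}{\overline{\mathcal G}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
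\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}
\title[The transverse index theorem for abelian Molino sheaf]
{The transverse index theorem for abelian Molino sheaf: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gorokhovsky-Lott formula for the index of a basic
Dirac-type operator on a Riemannian foliation with constant abelian Molino
sheaf. The operator is coupled to a harmonic oscillator along the closed
leaves, and one inequality shows that the coupled operator is invertible.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Let $\cF$ be a Riemannian foliation of a closed connected manifold $M$.
A holonomy-invariant Clifford module for the normal bundle of $\cF$ determines
a Dirac-type operator $D$ on its holonomy-invariant, or \emph{basic}, sections.
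This operator has a finite index \cite{EK,GK}, and El Kacimi asked for a formula
for it \cite[Probl\`eme 2.8.9]{EK}.

The difficulty is that the leaves need not be closed. Their closures are swept
out by the Molino sheaf, a locally constant sheaf of Lie algebras of transverse
Killing fields. Write $\g$ for its stalk and $W$ for the space of leaf closures.
Each $w \in W$ has a compact isotropy group $K_w$, recalled in Subsection
\ref{s2.1}. Gorokhovsky and Lott \cite{GL} answered El Kacimi's question under
the following hypotheses.

\begin{assumption} \label{a1}
1. The Lie algebra $\g$ is abelian, of dimension $k$. \\
2. The Molino sheaf is constant. \\
3. Every group $K_w$ is connected.
\end{assumption}

The points with $K_w \cong T^k$ then form a closed manifold $W_{\max}$, possibly
empty. It is the space of closed leaves.

\begin{theorem}[Gorokhovsky-Lott] \label{t1}
Suppose that $(M,\cF)$ satisfies Assumption \ref{a1}, and that the Molino sheaf
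acts on the holonomy-invariant normal Clifford module $\cE$. Then for every
regular $Q \in \g \otimes \C$, the basic Dirac-type operator of $\cE$ satisfies
\begin{equation} \label{main}
\Index(D) = \int_{W_{\max}} \widehat{A}(TW_{\max}) \: {\mathcal N}_{\cE,Q}.
\end{equation}
\end{theorem}

Regular means that $\Image Q$ lies on none of the hyperplanes defined by the
weights normal to the closed leaves. The form ${\mathcal N}_{\cE,Q}$ is the mean
value, over the real subspace through $Q$, of the normal factor in the
Atiyah-Segal-Singer fixed point formula; see Definition \ref{d1}.

Our purpose is to give an elementary proof of Theorem \ref{t1}. Let $Z \subset M$
be the union of the closed leaves and let $N$ be its normal bundle. Choose
$X \in \g$ with zero set $Z$. It makes $N$ a complex vector bundle, so that
$\cE|_Z = \cV \otimes \Lambda \overline{N}^*$ for a Clifford module $\cV$.
The invariant part
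\begin{equation} \label{K}
\cK = \left( \Sym N^* \otimes \cV \right)^{\g}
\end{equation}
has finite rank and descends to a Clifford module on $W_{\max}$. Let $D^{\cK}$
be its Dirac operator.

\begin{theorem} \label{t2}
Under the hypotheses of Theorem \ref{t1}, $\Index(D) = \Index(D^{\cK})$.
\end{theorem}

Theorem \ref{t1} follows from this by the ordinary Atiyah-Singer theorem, since
a geometric series identifies ${\mathcal N}_{\cE,Q}$ with the relative Chern
character of $\cK$. The geometric applications of \cite{GL} can be read off
directly from (\ref{K}).

\begin{corollary} \label{c1}
Under the hypotheses of Theorem \ref{t1}, \\
1. The basic Euler operator has index $\chi(W_{\max})$. \\
2. If $\cF$ is transversely oriented, of codimension divisible by four, then the
index of the basic signature operator is the signature of $W_{\max}$. \\
3. If $\cE$ is the spinor bundle of a transverse spin structure, then the index
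is $\widehat{A}(W)$ for $k = 0$ and is zero for $k > 0$.
\end{corollary}

The idea of the proof of Theorem \ref{t2} is as follows. Put $\Phi = -i c(X)$.
Since $X$ annihilates basic sections, $D\Phi + \Phi D$ is bounded. Hence
$D + t\Phi$ would be invertible for large $t$ if $X$ had no zeros. On the total
space of $N$ there is a similar operator $D_N + t\Phi_N$, which can be
diagonalized by hand and has the same index as $D^{\cK}$. We join the two by a
bump function $\chi$ supported near $Z$, forming
\[
\begin{pmatrix} D + t\Phi & t\chi \\ t\chi & -(D_N + t\Phi_N) \end{pmatrix}.
\]
The index of this operator is $\Index(D) - \Index(D^{\cK})$. Its potential has
square $t^2(|X|^2 + \chi^2)$, which vanishes nowhere. So it is invertible for
large $t$, and the two indices agree.

The proof in \cite{GL} assembles a parametrix from local torus actions, evaluates
it with Bismut's local Kirillov formula, continues analytically in $\g$, and then
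applies equivariant localization. The closest later work is that of Lin,
Loizides, Sjamaar and Song \cite{LLSS}. They prove an abelian localization
formula for transverse Spin$^c$ Dirac operators, after developing a foliated
version of Atiyah's index theory of transversally elliptic symbols \cite{At}.
The proof given here needs neither equivariant index theory nor heat kernels,
and it takes no limit in $t$. Its inputs are Molino's structure theory, elliptic
theory on closed manifolds, and the Atiyah-Singer theorem on $W_{\max}$.
A different formula, for general Riemannian foliations and involving eta
invariants, is due to Br\"uning, Kamber and Richardson \cite{BKR}.

The individual ideas have precedents. For torus actions, Theorem \ref{t2} is a
form of the Atiyah-Segal localization theorem \cite{AS}. The deformation by
$c(X)$, and the appearance of $\Sym N^*$ as the ground states of an oscillator,
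go back to Witten \cite{Wi}; see also Taubes \cite{Ta}. Prokhorenkov and
Richardson \cite{PR} applied Witten deformation to basic Dirac operators with
isolated critical leaf closures, and observed the boundedness used in Lemma
\ref{l2}. A preliminary homotopy to an exact tubular model is also used in
\cite{SY}. Our coupling is a relative index argument in the spirit of
\cite{GrL,Bu}, and invertible coupled operators are used to compare indices, in
another setting, in \cite{FM}. The contribution of this paper is to combine these
ideas so that the usual asymptotic analysis of small eigenvalues, as in
\cite{BL,PR}, is replaced by the inequality (\ref{estimate}).

The paper is organized as follows. Section \ref{s2} describes the closed leaves
and constructs $\cK$. Section \ref{s3} contains the two facts about basic
operators that we need. In Section \ref{s4} we diagonalize the operator on $N$,
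and in Section \ref{s5} we prove Theorem \ref{t2}. Section \ref{s6} deduces
Theorem \ref{t1} and Corollary \ref{c1}.

\section{Riemannian foliations and their closed leaves} \label{s2}

Subsection \ref{s2.1} states the results that we use from Molino theory and
fixes the hypothesis on $\cE$. In Subsection \ref{s2.2} we find the Killing
field $X$, and in Subsection \ref{s2.3} we define $\cK$.

\subsection{The closure of the holonomy} \label{s2.1}

Let $\nu = TM/T\cF$, of rank $q$, and let $\cT$ be a complete transversal.
Let $\cG$ be the groupoid of germs of holonomy transformations of $\cT$, and let
$\Gbar$ be its closure in the space of $1$-jets. We identify basic objects on $M$
with $\cG$-invariant objects on $\cT$. The following facts are due to Molino and
Salem \cite{Mo,Sa}.

\begin{itemize}
\item[(M1)] $\Gbar$ is a proper Lie groupoid of germs of isometries, with orbit
space $W$. The Molino sheaf consists of the local Killing fields whose flows lie
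in $\Gbar$. Every element of $\Gbar$ near a unit is the time-one flow of a small
such field.
\item[(M2)] $\Gbar$ acts freely on the orthonormal frame bundle of $\cT$, and the
quotient is a closed $O(q)$-manifold $\widehat{W}$. The induced map from the
orthonormal frame bundle of $\nu$ to $\widehat{W}$ is a smooth fiber bundle.
\end{itemize}

The group $K_w$ is the isotropy group of $\Gbar$ at a point $p \in \cT$ over $w$.
From now on Assumption \ref{a1} is in force. Each $Y \in \g$ is then a basic
section of $\nu$, and $K_w$ has Lie algebra $\g_p = \{ Y \in \g : Y(p) = 0 \}$.

The Clifford module $\cE$ is Hermitian and $\Z_2$-graded, with a basic unitary
Clifford connection $\nabla$. Clifford multiplication is odd and skew-adjoint,
with $c(e)^2 = -|e|^2$. As in \cite[Section 6.2]{GL}, the hypothesis that the
Molino sheaf acts on $\cE$ is taken to mean that the action of $\cG$ on
$\cE|_{\cT}$ extends to a smooth action of $\Gbar$. Differentiating this action
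gives Lie derivatives $\cL_Y$ for $Y \in \g$. By continuity, basic sections,
connections and operators are $\Gbar$-invariant. In particular,
\begin{equation} \label{killed}
\cL_Y s = 0 \quad \text{for every basic section $s$ and every $Y \in \g$.}
\end{equation}

\subsection{The closed leaves} \label{s2.2}

Let $Z \subset M$ be the common zero set of $\g$, that is, the preimage of
$W_{\max}$. It is a closed saturated submanifold, and $Z \cap \cT$ is totally
geodesic in $\cT$. By (M1), the $\Gbar$-orbits in $Z \cap \cT$ are discrete.
So each leaf in $Z$ is compact, and its holonomy group is dense in $K_w$.
Since $K_w = \exp \g$ fixes $Z \cap \cT$ pointwise, the leaves have no holonomy
within $Z$. By Reeb stability, they are the fibers of a fiber bundle
$Z \to W_{\max}$ over a closed Riemannian manifold. The components of $W_{\max}$
may have different dimensions.

\begin{lemma} \label{l1}
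The elements $X \in \g$ whose zero set is exactly $Z$ are dense in $\g$.
\end{lemma}
\begin{proof}
It suffices to show that only finitely many subspaces $\g_p$ occur, and by
compactness this is a local question. Let $O$ be a small piece of the $\g$-orbit
of $p \in \cT$. A nearby point is $p' = \exp v$ for a unique short vector $v$
normal to $O$. Since $\g$ is abelian, moving $p'$ by a flow of $\g$ does not
change $\g_{p'}$, so we may assume that $v$ is based at $p$. By the uniqueness
of $v$, the subspace $\g_{p'}$ is the stabilizer of $v$ in the representation of
$\g_p$ on $T_p\cT$. It is therefore an intersection of kernels of weights of that
representation, and there are finitely many of these.
\end{proof}

\subsection{A Clifford module on $W_{\max}$} \label{s2.3}

Let $\pi : N \to Z$ be the normal bundle of $Z$. There is a parallel splitting
$\nu|_Z = TW_{\max} \oplus N$, where we omit the pullback to $Z$. As $\g$ vanishes
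on $Z$, it acts on $N$ and on $\cE|_Z$ by parallel skew-adjoint endomorphisms.
A \emph{weight} is an $n \in \g^*$ such that $\cL_Y = i\,n(Y)$ on some nonzero
vector. The bundle $N \otimes \C$ has finitely many weights, all nonzero. We call
$Q \in \g \otimes \C$ \emph{regular} if none of them vanishes on $\Image Q$.

Fix $X \in \g$ with zero set $Z$. Its linearization on $N$ is a vector field
$v \mapsto Av$, where $A$ is parallel, skew-adjoint and invertible. Give $N$ the
complex structure $J = A|A|^{-1}$, and let $N^*$ be the bundle of complex-linear
forms on $N$. Every weight $n$ of $N^*$ satisfies $n(X) > 0$.

Choose an orthonormal basis $e_1, Je_1, \ldots, e_r, Je_r$ of a fiber $N_p$ with
$Ae_j = a_j Je_j$, where $a_j > 0$. Let $z_j$ be the corresponding complex
coordinates, and put
\[
\epsilon_j = \tfrac12 \left( c(e_j) - i\,c(Je_j) \right).
\]
These operators satisfy $\epsilon_j \epsilon_l + \epsilon_l \epsilon_j = 0$ and
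$\epsilon_j \epsilon_l^* + \epsilon_l^* \epsilon_j = \delta_{jl}$. Hence
\begin{equation} \label{vacuum}
\cE_p = \bigoplus_{I \subset \{1, \ldots, r\}} \epsilon_I \cV_p,
\qquad \text{where} \quad \cV_p = \bigcap_j \ker \epsilon_j^*
\quad \text{and} \quad \epsilon_I = \prod_{j \in I} \epsilon_j.
\end{equation}
The spaces $\cV_p$ form a graded parallel subbundle $\cV \subset \cE|_Z$, which is
preserved by $\g$ and by Clifford multiplication by $TW_{\max}$.

Define $\cK$ by (\ref{K}). It has finite rank, because the values on $X$ of the
weights of $\Sym^m N^*$ tend to infinity with $m$. The groups $K_w$ act trivially
on $\cK$. So $\cK$ descends, with its connection, to a graded Clifford module on
$W_{\max}$. The bundles $N$ and $\cV$ themselves can have holonomy along the
leaves, and we leave them on $Z$.

\section{Transverse Dirac-type operators} \label{s3}

Subsection \ref{s3.1} recalls El Kacimi's reduction to a compact group action, in
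the form that we need. Subsection \ref{s3.2} introduces the potential $\Phi$.

\subsection{The basic index} \label{s3.1}

Let $\Gamma$ be the space of smooth basic sections of $\cE$. By a
\emph{Dirac-type operator} we mean an odd basic first-order operator $D$ with
$[D,f] = c(df)$, where $c$ is a skew-adjoint Clifford action for some basic metric
on $\nu$. We allow this metric to differ from the original one, and we allow any
term of order zero. By definition, $\Index(D)$ is the index of
$D^+ : \Gamma^+ \to \Gamma^-$.

Call an odd operator on a dense graded subspace of a graded Hilbert space
\emph{admissible} if it is essentially self-adjoint and its closure has compact
resolvent. Its index is the graded dimension of the kernel of the closure.
Adding a bounded odd symmetric operator preserves both admissibility and the index.

\begin{proposition}[El Kacimi \cite{EK}] \label{p1}
Fix a smooth positive density on $M$, and let $\cH$ be the $L^2$-completion of
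$\Gamma$. For each Dirac-type operator $D$ there is an odd basic endomorphism $R$
such that $D + R$ is admissible on $\Gamma$, with index equal to $\Index(D)$.
The index is constant along smooth paths of Dirac-type operators.
\end{proposition}
\begin{proof}
By (M2), the pullback of $\cE$ to the frame bundle descends to an $O(q)$-bundle
$\widehat{\cE}$ on $\widehat{W}$, and
$\Gamma = C^\infty(\widehat{W}; \widehat{\cE})^{O(q)}$. Multiply the density on $M$
by Haar measure and push it forward to $\widehat{W}$. The result is a smooth
invariant density that gives the same inner product on $\Gamma$.

On the frame bundle $D = \sum_j c_j \nabla_{H_j} + c_0$, where the $H_j$ are the
standard horizontal vector fields and $c_1, \ldots, c_q$ are the values of $c$ on
the coframe. This expression descends to an invariant operator $\widehat{D}$ on
$\widehat{W}$. As $c_1, \ldots, c_q$ are skew-adjoint,
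$R = \frac12(\widehat{D}^* - \widehat{D})$ has order zero. Let $\Omega \ge 0$ be the
Casimir operator of $O(q)$. The $H_j$ and the $O(q)$-orbits span $T\widehat{W}$, so
$(\widehat{D} + R)^2 + \Omega$ is elliptic. It is symmetric and invariant, and it
equals $(D+R)^2$ on $\Gamma$. Hence $D + R$ is admissible. By G\aa rding's
inequality, the domain of its closure is the space $\cH^1$ of invariant
$H^1$-sections.

By Rellich's lemma, $D^+ : \cH^{1,+} \to \cH^-$ is Fredholm, with the same index as
$D + R$. Elliptic regularity for $\widehat{D}^2 + \Omega$ shows that this is also
its index on smooth sections. The last claim holds because $\cH^1$ does not
depend on $D$.
\end{proof}

\subsection{The potential} \label{s3.2}

Given a Dirac-type operator $D$, put $\Phi = -i c(X)$, using the metric and the
Clifford action of $D$. Then $\Phi$ is odd, basic and self-adjoint, with
$\Phi^2 = |X|^2$. Braces will denote anticommutators.

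\begin{lemma} \label{l2}
The operator $\{D, \Phi\}$ is $L^2$-bounded on $\Gamma$.
\end{lemma}
\begin{proof}
Modulo bundle endomorphisms, $\{D, c(X)\} \equiv -2\nabla_X \equiv -2\cL_X$.
Now use (\ref{killed}) and the compactness of $M$.
\end{proof}

\section{The case of the normal bundle} \label{s4}

In Subsection \ref{s4.1} we define a model operator on the total space of $N$.
In Subsection \ref{s4.2} we compute its index by separation of variables.

\subsection{The model operator} \label{s4.1}

The linear holonomy foliates the total space of $N$, and the connection on $N$
identifies the normal bundle of this foliation with $\pi^*(TW_{\max} \oplus N)$.
Thus $\pi^*\cE$ is a Clifford module. With the pulled-back connection, put
\[
D_N = D_h + D_v, \qquad \Phi_N = -i c(Av),
\]
where $D_h$ and $D_v$ are the sums of $c(e)\nabla_e$ over orthonormal bases of
$TW_{\max}$ and of $N$, respectively.

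Choose a positive density on $Z$ that pushes forward to the Riemannian density of
$W_{\max}$, and multiply it by Lebesgue measure on the fibers of $N$. Let $\Gamma_N$
be the space of smooth basic sections of $\pi^*\cE$ that decay rapidly along the
fibers, together with their covariant derivatives. Let $\cH_N$ be its
$L^2$-completion.

An element of $\Gamma_N$ is a family, indexed by $w \in W_{\max}$, of
$K_w$-invariant Schwartz functions $N_p \to \cE_p$. Here $p$ is any point of $Z$
over $w$, and holonomy identifies the different choices. The squared norm is
$\int_{W_{\max}} \int_{N_p} |s|^2$. In this description $D_h$ is the Dirac operator
of $W_{\max}$ with coefficients in a bundle of function spaces. The connection on
that bundle is unitary, since parallel transport in $N$ preserves Lebesgue measure.
So $D_h$, $D_v$ and $\Phi_N$ are symmetric operators on $\Gamma_N$.

The fiberwise operators $D_v$ and $\Phi_N$ commute with parallel transport and
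anticommute with $c(TW_{\max})$. Therefore
\begin{equation} \label{anti}
\{D_h, D_v\} = \{D_h, \Phi_N\} = 0.
\end{equation}
On a fiber, $\{D_v, c(Av)\}$ is $-2\cL_X$ plus a constant endomorphism. Since
$\cL_X$ vanishes on $\Gamma_N$ and $Z$ is compact, it follows that
\begin{equation} \label{boundedN}
\{D_N, \Phi_N\} \text{ is $L^2$-bounded on } \Gamma_N.
\end{equation}

\subsection{Separation of variables} \label{s4.2}

\begin{proposition} \label{p2}
For each $t > 0$, the operator $D_N + t\Phi_N$ is admissible on $\Gamma_N$, and its
index is $\Index(D^{\cK})$.
\end{proposition}
\begin{proof}
Put $B = D_v + t\Phi_N$. In the coordinates of Subsection \ref{s2.3},
\[
B = \sum_j \left( \epsilon_j b_j + \epsilon_j^* b_j^* \right), \qquad
b_j = 2 \frac{\partial}{\partial \overline{z}_j} + t a_j z_j, \qquad
b_j^* = -2 \frac{\partial}{\partial z_j} + t a_j \overline{z}_j.
\]
Since $[b_j, b_l^*] = 4 t a_j \delta_{jl}$ and $[b_j, b_l] = 0$, we have
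\[
B^2 = \sum_j \left( b_j^* b_j + 4 t a_j \, \epsilon_j \epsilon_j^* \right).
\]
Put $G = \exp(-\frac{t}{2} \sum_j a_j |z_j|^2)$, so that $b_j(z^\alpha G) = 0$ for
every multi-index $\alpha$. Consider the functions
\begin{equation} \label{basis}
(b^*)^\beta (z^\alpha G) \: \epsilon_I \, \xi,
\end{equation}
where $\xi$ runs through a basis of $\cV_p$ with $\cL_X \xi = i\mu\xi$. By
(\ref{vacuum}), they span the $\cE_p$-valued polynomials in $z$ and $\overline{z}$
times $G$, a dense subspace of $L^2(N_p; \cE_p)$. Under $\cL_X$, the coordinate
$z_j$ has eigenvalue $ia_j$, while $b_j^*$ and $\epsilon_j$ have eigenvalue $-ia_j$.
So (\ref{basis}) is a joint eigenvector, with
\[
B^2 = \lambda := 4t \Big( a \cdot \beta + \sum_{j \in I} a_j \Big), \qquad
\cL_X = i \Big( a \cdot \alpha + \mu - \frac{\lambda}{4t} \Big).
\]
As all $a_j$ are positive, only finitely many of the functions (\ref{basis}) have
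$\cL_X = 0$ and $\lambda$ below a given bound.

It follows that the $K_w$-invariant part of $L^2(N_p; \cE_p)$ is an orthogonal sum of
finite-dimensional eigenspaces of $B^2$, with eigenvalues that have no finite
accumulation point. These eigenspaces are preserved by parallel transport and by
$c(TW_{\max})$. So they form Clifford modules $\cK_\lambda$ of finite rank on
$W_{\max}$, whose smooth sections lie in $\Gamma_N$, and
\[
\cH_N = \bigoplus_\lambda L^2(W_{\max}; \cK_\lambda).
\]
On $\cK_\lambda$, the operator $D_N + t\Phi_N = D_h + B$ is symmetric and elliptic. By
(\ref{anti}), its square is $D_h^2 + \lambda$. Thus $D_N + t\Phi_N$ has an orthonormal
basis of eigenvectors in $\Gamma_N$, with only finitely many eigenvalues in each
bounded interval. This proves admissibility, and shows that the kernel is that of
$D_h$ on $\cK_0$.

Finally, $\lambda = 0$ means that $\beta = 0$ and $I = \emptyset$. Hence
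$\cK_0 = G \cdot (\Sym N^* \otimes \cV)^{\g}$, and multiplication by $G$ identifies
$D^{\cK}$ with $D_h$ on $\cK_0$.
\end{proof}

\section{The case of abelian Molino sheaf: reduction to the closed leaves} \label{s5}

This section proves Theorem \ref{t2}. In Subsection \ref{s5.1} we arrange that $D$
agrees with the model near $Z$. In Subsection \ref{s5.2} we couple the two operators.

\subsection{A homotopy near the closed leaves} \label{s5.1}

Choose a bundle-like metric on $M$ that induces the given metric on $\nu$. A geodesic
normal to $Z$ stays normal to the leaves and projects locally to a geodesic of $\cT$.
So the normal exponential map identifies a disk bundle $U' \subset N$ with a
saturated neighborhood of $Z$, and on transversals it is the normal exponential map
of $Z \cap \cT$. It therefore matches the two foliations and carries $Av$ to $X$.
Radial parallel transport identifies $\cE$ and $\nu$ over $U'$ with $\pi^*\cE$ and
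$\pi^*\nu$. It respects holonomy, metrics, grading and Clifford multiplication.

\begin{lemma} \label{l3}
There is a Dirac-type operator $D_1$ on $M$ with $\Index(D_1) = \Index(D)$ that equals
$D_N$ on a smaller disk bundle $U$.
\end{lemma}
\begin{proof}
On $U'$, the operator $D_N$ is basic and $[D_N, f] = c(\theta\,df)$, where $\theta$ is a
basic endomorphism of $\nu^*$ that equals the identity along $Z$. Shrink $U'$ so that
$|\theta - 1| < 1$ there. Let $\rho : M \to [0,1]$ be a smooth function of $|v|$,
supported in $U'$ and equal to one near $Z$. For $u \in [0,1]$, put
\[
D_u = D + u\rho\,(D_N - D), \qquad \theta_u = 1 + u\rho\,(\theta - 1).
\]
Then $[D_u, f] = c(\theta_u df)$ and $\theta_u$ is invertible. So $D_u$ is of Dirac type
for the basic metric $\eta \mapsto |\theta_u \eta|^2$ on $\nu^*$, and Proposition \ref{p1}
applies.
\end{proof}

\subsection{The coupled operator} \label{s5.2}

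\begin{proof}[Proof of Theorem \ref{t2}]
After shrinking $U$, choose a smooth positive density on $M$ that agrees on $U$ with
the density on $N$. Using Lemma \ref{l3} and Proposition \ref{p1}, replace $D$ by
$D_1 + R$; this does not change the index. Now $D$ is admissible, and on $U$ we have
$D = D_N + R$ and $\Phi = \Phi_N$.

Let $\chi$ be a smooth real function of $|v|$, supported in $U$ and equal to one near
$Z$. Multiplication by $\chi$ gives bounded maps $\Gamma \to \Gamma_N$ and
$\Gamma_N \to \Gamma$, which are adjoint to each other. Consider $\cH \oplus \cH_N$,
\emph{with the grading of $\cH_N$ reversed}. On $\Gamma \oplus \Gamma_N$ we have the odd
symmetric operators
\[
{\mathbb D} = \begin{pmatrix} D & 0 \\ 0 & -D_N \end{pmatrix}, \qquad
\Psi = \begin{pmatrix} \Phi & \chi \\ \chi & -\Phi_N \end{pmatrix}.
\]
For $t > 0$, the operator ${\mathbb D} + t\Psi$ is a bounded perturbation of
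$D \oplus (-D_N - t\Phi_N)$. By Proposition \ref{p2}, it is admissible and
\begin{equation} \label{difference}
\Index({\mathbb D} + t\Psi) = \Index(D) - \Index(D^{\cK}).
\end{equation}

Since $\Phi = \Phi_N$ on the support of $\chi$,
\[
\Psi^2 = \begin{pmatrix} |X|^2 + \chi^2 & 0 \\ 0 & |Av|^2 + \chi^2 \end{pmatrix} \ge \delta
\]
for some $\delta > 0$. Indeed, $X$ vanishes only on $Z$, where $\chi = 1$, and $A$ is
invertible. Next,
\[
\{ {\mathbb D}, \Psi \} =
\begin{pmatrix} \{D, \Phi\} & D\chi - \chi D_N \\ \chi D - D_N \chi & \{D_N, \Phi_N\} \end{pmatrix}.
\]
The diagonal entries are bounded, by Lemma \ref{l2} and (\ref{boundedN}). The other two
entries are the compactly supported endomorphisms $\chi R \pm c(d\chi)$. So
$\{{\mathbb D}, \Psi\}$ is bounded by a constant $C$, and for all
$s \in \Gamma \oplus \Gamma_N$,
\begin{equation} \label{estimate}
\begin{split}
\| ({\mathbb D} + t\Psi) s \|^2
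& = \| {\mathbb D} s \|^2 + t \, \langle \{ {\mathbb D}, \Psi \} s, s \rangle + t^2 \| \Psi s \|^2 \\
& \ge (\delta t^2 - Ct) \, \| s \|^2.
\end{split}
\end{equation}
Fix $t > C/\delta$. Then the closure of ${\mathbb D} + t\Psi$ has no kernel, so
(\ref{difference}) is zero.
\end{proof}

The argument includes the case $Z = \emptyset$, in which $\cH_N = 0$ and the index vanishes.

\section{Local index formula and applications} \label{s6}

In Subsection \ref{s6.1} we recall the definition of ${\mathcal N}_{\cE,Q}$ and prove
Theorem \ref{t1}. Subsection \ref{s6.2} treats the geometric operators and an example.

\subsection{Local index formula} \label{s6.1}

We use the Atiyah-Singer theorem in the following form \cite[Chapter 4.1]{BGV}. For a
graded Clifford module $\cK$ on a closed manifold $W_{\max}$,
\begin{equation} \label{ASthm}
\Index(D^{\cK}) = \int_{W_{\max}} \widehat{A}(TW_{\max}) \: \ch(\cK/S).
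\end{equation}
Here $\cK = S \otimes E$ locally, with $S$ the spinor bundle, and
$\ch(\cK/S) = \tr_s e^{iF^E/2\pi}$. This form takes values in the orientation line, so
no orientation is required. In odd dimensions the index is zero and we put
$\ch(\cK/S) = 0$; the same convention applies below.

For $\zeta \in \g \otimes \C$, define $\ch(\zeta, \cV/S)$ in the same way, with
$e^{\cL_\zeta}$ inserted in the supertrace. Put
\begin{equation} \label{normal}
{\mathcal A}(\zeta) = \frac{\ch(\zeta, \cV/S)}
{\det_{N^*} \left( 1 - e^{\cL_\zeta} \, e^{iF^{N^*}/2\pi} \right)}.
\end{equation}
This is a basic form on $Z$, hence a form on $W_{\max}$. It is the normal factor in the
fixed point formula of \cite[Chapter 6.4]{BGV}, written using a complex structure on $N$.
It does not depend on the choice of $X$: conjugating the complex structure on a weight
summand of $N$ multiplies the numerator and the denominator by the same factor.

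To compare with the notation of \cite[Section 6.2]{GL}, write
$\cE = S^{\cT} \otimes {\mathcal W}$ locally. The normal spinor bundle is
$S_N = \Lambda \overline{N}^* \otimes (\det N^*)^{1/2}$, so
$\cV = S \otimes {\mathcal W} \otimes (\det N^*)^{1/2}$. Thus (\ref{normal}) is the quotient
$\ch_{\mathcal W}(e^\zeta)/\ch_{S_N}(e^\zeta)$ used there, with the universal signs and
powers of $2\pi i$ restored.

\begin{definition} \label{d1}
For regular $Q$, put
\[
{\mathcal N}_{\cE,Q} = \operatorname{AV}_Y \, {\mathcal A}(-Y + Q),
\]
where $\operatorname{AV}_Y$ is the limit of the averages over balls in $\g$ with center $0$
and radius tending to infinity.
\end{definition}

The opposite sign convention for the action of $\g$ would only replace $Q$ by $-Q$.

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l1}, we can choose $X$ with zero set $Z$ so that each weight of
$N \otimes \C$ has the same sign on $X$ as on $\Image Q$. Put $\zeta = -Y + Q$. The
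eigenvalues of $e^{\cL_\zeta}$ on $N^*$ have modulus $e^{-n(\Image Q)} < 1$, and the curvature
is nilpotent. So the expansion $\det(1 - T)^{-1} = \sum_m \tr \Sym^m T$ gives
\[
{\mathcal A}(\zeta) = \sum_{m \ge 0} \ch \left( \zeta, (\Sym^m N^* \otimes \cV)/S \right),
\]
uniformly in $Y \in \g$. A summand of $\Sym^m N^* \otimes \cV$ with weight $n$ contributes
its relative Chern character times $e^{i n(-Y+Q)}$. The mean value of this exponential is
one if $n = 0$ and zero otherwise. Hence ${\mathcal N}_{\cE,Q} = \ch(\cK/S)$. Theorem \ref{t2}
and (\ref{ASthm}) now give (\ref{main}).
\end{proof}

\begin{remark}
The connectedness of $K_w$ was used only at closed leaves. Theorems \ref{t1} and \ref{t2}
therefore hold when Assumption \ref{a1}.3 is imposed only at the points with $\dim K_w = k$.
\end{remark}

\subsection{Computing the index} \label{s6.2}

\begin{proof}[Proof of Corollary \ref{c1}]
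For $\cE = \Lambda \nu^* \otimes \C$ we have
$\cV \cong \Lambda T^*W_{\max} \otimes \Lambda N^*$. Every weight of
$\Sym N^* \otimes \Lambda N^*$ in positive degree is positive on $X$. So
$\cK = \Lambda T^*W_{\max} \otimes \C$. The Euler grading of $\cE$ induces the Euler grading
of $\cK$. The signature grading induces the signature grading, for the orientation of
$W_{\max}$ determined by those of $\nu$ and of the complex bundle $N$. Parts 1 and 2 now
follow from Theorem \ref{t2}.

For spinors, $\cV = S \otimes (\det N^*)^{1/2}$ locally. If $k > 0$ then $N$ has positive
rank, because a nonzero element of $\g$ cannot vanish on an open set. All weights of
$\Sym N^* \otimes \cV$ are then positive on $X$, so $\cK = 0$. If $k = 0$ then $W_{\max} = W$
and $\cK$ is its spinor bundle.
\end{proof}

\begin{example}
Foliate $S^3 \subset \C^2$ by the flow $(e^{ias}z_1, e^{ibs}z_2)$, with $a, b > 0$ and $a/b$
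irrational. Let $D$ be the transverse Dolbeault operator. Assumption \ref{a1} holds with
$\g = \R^2/\R(a,b)$, and $W_{\max}$ consists of two points. In the coordinate
$u = ay_2 - by_1$ on $\g$, the values of ${\mathcal A}$ at these points are
\[
\frac{1}{1 - e^{iu/a}} \qquad \text{and} \qquad \frac{1}{1 - e^{-iu/b}}.
\]
Their mean values are $1$ and $0$ if $u(\Image Q) > 0$, and they are $0$ and $1$ if
$u(\Image Q) < 0$. In both cases Theorem \ref{t1} gives $\Index(D) = 1$.

The sum of the two functions has a pole at $u = 0$. So the holomorphy of the sum of the
fixed point terms, which is asserted in \cite[Section 6.1]{GL} and used there to shift the
contour, can fail. The theorem is not affected, as the proof above uses no cancellation
of poles.
\end{example}

\begin{thebibliography}{99}

\bibitem{At} M. Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in
Math. 401, Springer, 1974.

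\bibitem{AS} M. Atiyah and G. Segal, The index of elliptic operators II, \emph{Ann. of Math.}
87 (1968), 531--545.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators},
Springer, 1992.

\bibitem{BL} J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics,
\emph{Publ. Math. IHES} 74 (1991).

\bibitem{BKR} J. Br\"uning, F. Kamber and K. Richardson, Index theory for basic Dirac
operators on Riemannian foliations, arXiv:1008.1757.

\bibitem{Bu} U. Bunke, A $K$-theoretic relative index theorem and Callias-type Dirac
operators, \emph{Math. Ann.} 303 (1995), 241--279.

\bibitem{EK} A. El Kacimi-Alaoui, Op\'erateurs transversalement elliptiques sur un
feuilletage riemannien et applications, \emph{Compositio Math.} 73 (1990), 57--106.

\bibitem{FM} M. Furuta and S. Matsuo, The index of mesoscopic Wilson-Dirac operators: I,
arXiv:2611.08266.

\bibitem{GK} J. Glazebrook and F. Kamber, Transversal Dirac families in Riemannian
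foliations, \emph{Comm. Math. Phys.} 140 (1991), 217--240.

\bibitem{GL} A. Gorokhovsky and J. Lott, The index of a transverse Dirac-type operator: the
case of abelian Molino sheaf, \emph{J. Reine Angew. Math.} 678 (2013), 125--162;
arXiv:1005.0161.

\bibitem{GrL} M. Gromov and H. B. Lawson, Positive scalar curvature and the Dirac operator on
complete Riemannian manifolds, \emph{Publ. Math. IHES} 58 (1983), 83--196.

\bibitem{LLSS} Y. Lin, Y. Loizides, R. Sjamaar and Y. Song, Riemannian foliations and
geometric quantization, arXiv:2209.13766.

\bibitem{Mo} P. Molino, \emph{Riemannian foliations}, Progress in Math. 73, Birkh\"auser, 1988.

\bibitem{PR} I. Prokhorenkov and K. Richardson, Perturbations of basic Dirac operators on
Riemannian foliations, arXiv:1301.4514.

\bibitem{Sa} E. Salem, Riemannian foliations and pseudogroups of isometries, Appendix D
of \cite{Mo}.

\bibitem{SY} G. Su and Z. Yi, Leafwise positive scalar curvature and the Rosenberg index,
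arXiv:2502.02325.

\bibitem{Ta} C. Taubes, $S^1$ actions and elliptic genera, \emph{Comm. Math. Phys.} 122
(1989), 455--526.

\bibitem{Wi} E. Witten, Fermion quantum numbers in Kaluza-Klein theory, in
\emph{Shelter Island II}, MIT Press, 1985, 227--277.

\end{thebibliography}
\end{document}
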